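\documentclass{amsart}

\usepackage{amssymb,amsrefs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{NB}{N.B}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cHi}{\mathcal{H}^{\infty}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ip}[1]{\langle{#1}\rangle}
\newcommand{\Cstar}{{\ensuremath{C^*}}}
\newcommand{\Star}{\ensuremath{\ast}}
\newcommand{\term}[1]{\emph{#1}}
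\newcommand{\op}{\mathrm{op}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Reconstruction without a base]{Reconstruction of almost-commutative spectral triples without a base or a finiteness axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a reconstruction theorem for spectral triples over an arbitrary real or complex \Star-algebra, in which no commutative base is given and no finiteness, dimension or reality axiom is imposed. Under noncommutative forms of absolute continuity, pre-orientability and the Dirac-type condition, the centre is the algebra of smooth functions on a compact Riemannian manifold, and the algebra and the Hilbert space come from locally trivial bundles, possibly of infinite rank. When this manifold is connected, a single finite-dimensional representation forces every fibre of the algebra to be finite-dimensional. This gives an intrinsic criterion for almost-commutativity. We also show that both order one conditions and finiteness are redundant in \'Ca\'ci\'c's reconstruction theorem, that regularity can replace strong regularity there, and that its hypothesis on the algebra needs a correction, which we supply.
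\end{abstract}

\maketitle

\section{Introduction}

Every unital \Cstar-algebra is an algebra of sections over the spectrum of its centre, but that spectrum can be any compact Hausdorff space, and the fibres can vary wildly. For the almost-commutative spectral triples used in particle physics, the spectrum is a manifold and the fibres form a bundle of matrix algebras. A reconstruction theorem should say which properties of a spectral triple are responsible for this.

For commutative algebras, an answer was conjectured by Connes~\cite{Con96} and, after work of Rennie and V\'arilly~\cite{RV06}, proved by him in a slightly modified form~\cite{Con13}. \'Ca\'ci\'c~\cite{Ca12} deduced from it a reconstruction theorem for almost-commutative spectral triples $(\cA,\cH,D)$, including the topologically non-trivial ones studied in~\cites{BvS,BvdD}. His theorem starts from a \term{base}: a central subalgebra $\cB$ that already satisfies a form of Connes's axioms, and over which both $\cA$ and the smooth domain of $D$ are finitely generated and projective. A real structure singles out a candidate for $\cB$, but the same hypotheses must then be imposed on it~\cite{Ca13}. Without them, van Suijlekom~\cite{vS16} obtains an upper semi-continuous \Cstar-bundle over a compact Hausdorff space. Connes--Landi deformations have also been reconstructed~\cite{Ca15}, by using a given torus action to return to the commutative case.

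In this paper, we impose the axioms on $\cA$ itself, and obtain the base as part of the conclusion. Roughly speaking, we call a spectral triple \term{admissible} when:
\begin{itemize}
\item the smooth domain of $D$ has an $\cA$-valued inner product compatible with a trace;
\item the commutators $[D,a]$ are $\cA$-linear combinations of regular operators that commute with $\cA$ and satisfy Clifford relations over it;
\item these operators admit a chirality element.
\end{itemize}
Nothing is assumed about the size of the centre, and no module is assumed to be finitely generated. Theorem~\ref{main} states that the self-adjoint part of the centre is $C^\infty(X,\bR)$ for a compact Riemannian manifold $X$, and that $\cA$ and $\cH$ are the spaces of sections of locally trivial bundles over $X$. Each fibre of $\cA$ has a unique tracial state, and its \Cstar-closure is simple if $D$ is finitely summable.

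Two consequences concern almost-commutative spectral triples. First, a connected admissible triple is almost-commutative exactly when its smooth domain is finitely generated over $\cA$ and its \Cstar-algebra has at least one finite-dimensional representation (Corollary~\ref{criterion}). Every almost-commutative triple over an oriented manifold becomes admissible once a bundle endomorphism is subtracted from $D$, so this describes the whole class up to such a term. Second, when a base is given, \'Ca\'ci\'c's theorem holds without either of its order one conditions, without finiteness, and with regularity in place of strong regularity (Corollary~\ref{based}). Its hypothesis on $\cA$, on the other hand, is too weak as stated (Remark~\ref{gap}), and we replace it by a necessary and sufficient one.

We do not use Connes's theorem, but we take from its proof~\cite{Con13} the Fr\'echet topology on the algebra and the idea of building charts from the flows of derivations. That one-forms should be generated by central elements is a familiar condition in the theory of noncommutative Levi-Civita connections~\cite{BGM}. Our flows come from a form of Nelson's commutator theorem~\cite{RS2}*{\S X.5}; the fact that they are automorphisms is a noncommutative relative of the characterisation of Koopman groups by ter Elst and Lema\'nczyk~\cite{EL}. We use them as in the orbit theorem~\cite{Sus} and in Ehresmann's fibration theorem. For algebra bundles of finite rank, the link between local triviality and connections was pointed out by Hawkins (see~\cite{BvdD}*{\S 2.1}). Finally, the proof of simplicity adapts Connes's construction of traces from finitely summable triples~\cite{Con89}.

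\section{Definitions and results}

We first describe the geometric objects to be reconstructed, then give our axioms, and finally state and prove the reconstruction theorems.

In a spectral triple $(\cA,\cH,D)$, the algebra $\cA$ is a unital real \Star-subalgebra of $B(\cH)$, which may happen to be complex. We write $\overline{\cA}$ for its norm closure and $\cZ$ for the real algebra of its self-adjoint central elements. States are real-valued and \Star-invariant; on a complex algebra they are the real parts of the usual states. Let $\cH^s$ be the Sobolev space with norm $\norm{\xi}_s = \norm{(1+D^2)^{s/2}\xi}$, and let $\cHi = \bigcap_s \cH^s$. A bounded operator is \term{regular} if it lies in the domain of every power of $[\abs{D},\cdot\,]$, and the triple is regular if $\cA$ and $[D,\cA]$ consist of regular operators. Let $N(\lambda)$ count the eigenvalues of $\abs{D}$ in $[0,\lambda]$. The triple has \term{metric dimension} $p$ if $N(\lambda) = O(\lambda^p)$, and is \term{finitely summable} if this holds for some $p$. Manifolds have no boundary, and their components may have different dimensions.

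\subsection{Almost-commutative and fibred spectral triples}

The following is \cite{Ca12}*{Definition 2.3}, except that we do not require an orientation.

\begin{definition}
An \term{almost-commutative spectral triple} over a compact Riemannian manifold $X$ is a triple $(C^\infty(X,A),L^2(X,H),D)$ of the following kind. The Hermitian vector bundle $H$ carries a Clifford action $c$ of $T^*X$ by skew-adjoint endomorphisms; $A$ is a vector sub-bundle of $\End(H)$ whose fibres are unital real \Star-algebras commuting with $c$; and $D$ is a symmetric first-order differential operator with $[D,f] = c(df)$.
\end{definition}

Since we shall not assume finiteness, we must allow fibres of infinite dimension.

\begin{definition}\label{fibred}
A spectral triple $(\cA,\cH,D)$ is \term{fibred} over a compact Riemannian manifold $X$ if there are, for $x \in X$, non-zero Hilbert spaces $H_x$, dense Fr\'echet subspaces $H^\infty_x \subset H_x$, and unital Fr\'echet \Star-algebras $A_x \subset B(H_x)$, such that:
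\begin{enumerate}
\item For $x$ near any given $x_0$, there are unitaries $H_x \to H_{x_0}$ carrying $H_x^\infty$ and $A_x$ isomorphically onto $H^\infty_{x_0}$ and $A_{x_0}$, and these local trivialisations define the same smooth sections where they overlap.
\item $\cA = C^\infty(X,A)$, $\cHi = C^\infty(X,H^\infty)$ and $\cH = L^2(X,H)$.
\item $[D,f] = c(df)$ for $f \in C^\infty(X,\bR)$, where $c$ is a Clifford action of $T^*X$ on $H$ by skew-adjoint operators commuting with $A$.
\end{enumerate}
\end{definition}

By (3), a fibred triple is almost-commutative over $X$ precisely when the $H_x$ are finite-dimensional. We shall ignore gradings, since the grading of an even triple preserves $\cHi$ and commutes with $\cA$, and therefore passes to the fibres.

Let us now recall the hypotheses of \cite{Ca12}*{Theorem 2.17}. Passing to self-adjoint parts, we take a \term{base} to be a unital subalgebra $\cB \subset \cZ$. It is of \term{Dirac type} if $[D,b]^2 \in \cB$ for all $b \in \cB$. It is \term{pre-orientable in degree $p$} if there is a Hochschild cycle $\sum b_0 \otimes \dots \otimes b_p$ of $\cB + i\cB$, antisymmetric in its last $p$ entries, such that
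\[
	\chi = \sum b_0[D,b_1]\cdots[D,b_p]
\]
is a self-adjoint unitary with $b\chi = \chi b$ and $[D,b]\chi = (-1)^{p+1}\chi[D,b]$ for $b \in \cB$. \'Ca\'ci\'c assumes the following:
\begin{enumerate}
\item[(C1)] $(\cB,\cH,D)$ is strongly regular, of metric dimension $p$, of Dirac type and pre-orientable in degree $p$, and it satisfies Connes's order one, finiteness and absolute continuity conditions.
\item[(C2)] $\cA$ preserves $\cHi$ and is a finitely generated projective $\cB$-module.
\item[(C3)] $[[D,b],a] = 0$ for all $a \in \cA$ and $b \in \cB$.
\end{enumerate}

\begin{remark}\label{gap}
These conditions do not quite imply almost-commutativity, because a projective submodule need not come from a sub-bundle. Let $D = -i\,d/dt$ on $L^2(S^1,\bC^2)$, let $\cB = C^\infty(S^1,\bR)$, let $\sigma = \operatorname{diag}(1,-1)$, and let
\[
	\cA = \{ f + g\sin(t)\,\sigma \mid f,g \in C^\infty(S^1) \}.
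\]
Then $\cA$ is free over $\cB$, and (C1)--(C3) hold. However, the values of $\cA$ span a space of complex dimension one at $t=0$ and two at nearby points. Even the abstract fibre of $\cA$ at $0$ is $\bC[\epsilon]/(\epsilon^2)$, which is not a \Cstar-algebra.
\end{remark}

\subsection{Admissible spectral triples}

Our first axiom is what remains of absolute continuity when the Dixmier trace and finite generation are both forgotten.

\begin{definition}\label{abscont}
A spectral triple $(\cA,\cH,D)$ is \term{absolutely continuous} if $\cA\cHi \subset \cHi$ and there are $\zeta_1,\dots,\zeta_r \in \cHi$ such that:
\begin{enumerate}
\item the functional $\tau(a) = \sum_i \re\ip{\zeta_i,a\zeta_i}$ is a trace on $\cA$;
\item for all $\xi,\eta \in \cHi$ there is $(\xi|\eta) \in \cA$ with $\re\ip{\eta,a\xi} = \tau(a(\xi|\eta))$ for all $a \in \cA$.
\end{enumerate}
\end{definition}

Under (C1), $(\cB,\cH,D)$ is absolutely continuous in this sense: write $\cHi = q(\cB+i\cB)^r$ with $q$ a projection, and divide the standard generators by $(\tr q)^{1/2}$.

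\begin{definition}\label{adm}
An absolutely continuous spectral triple $(\cA,\cH,D)$ is \term{admissible} if there is a real vector space $\cV_0$ of regular skew-adjoint operators, commuting with $\cA$, for which the following hold:
\begin{enumerate}
\item {\bf Dirac type}: $v^2 \in \cA$ for all $v \in \cV_0$, and every $[D,a]$ is a finite sum $\sum_j a_jv_j$ with $a_j \in \cA$ and $v_j \in \cV_0$.
\item {\bf Pre-orientability}: For some $p \geq 0$, the complex span of the products $av_1\cdots v_p$, with $a \in \cA$ and $v_j \in \cV_0$, contains a unitary $\chi$ such that $v\chi = (-1)^{p+1}\chi v$ for all $v \in \cV_0$.
\end{enumerate}
\end{definition}

Here $\chi$ need not come from a Hochschild cycle, and $p$ need not be the metric dimension. The standard triples over noncommutative tori are admissible, with $\cV_0$ spanned by the constant Clifford generators.

For a base $\cB$, the natural choice is $\cV_0 = [D,\cB]$, and the requirement that it commute with $\cB$ is the order one condition. It turns out that this requirement is automatic, for purely algebraic reasons.

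\begin{lemma}\label{orderone}
If a base $\cB$ is of Dirac type and pre-orientable in degree $p \geq 1$, then $[[D,a],b] = 0$ for all $a,b \in \cB$.
\end{lemma}

\begin{proof}
Write $v_b = [D,b]$, so that $\{v_a,v_b\} \in \cB$ by polarisation. Since $[a,v_b] = [b,v_a]$, it suffices to fix $a \in \cB$, put $x = v_a$, and show that the self-adjoint operator $y = [a,x]$ vanishes. For any $b \in \cB$,
\[
	0 = [a,\{x,v_b\}] = \{y,v_b\} + \{x,[b,x]\} = \{y,v_b\} + [b,x^2] = \{y,v_b\}.
\]
Applying this also to $v_{ba} = v_ba + bx$, we obtain
\begin{equation}\label{vy}
	v_b[a,y] = [b,y]x.
\end{equation}

Let $W = \cB''$. Since $x^2$, $\{x,v_{a^2}\}$ and $v_{a^2}^2$ lie in $W$, so do $xax$ and $xa^2x$, and hence so does $y^2$. The support projection of $y$ therefore lies in $W$, and it commutes with every $v_b$. Suppose that it is non-zero, and restrict all operators to its range, so that $y$ is injective. Then $x$ is injective too, because its kernel projection lies in $W$. Write $x = u\abs{x}$, where $\abs{x} \in W$ and $u$ is a unitary that commutes with $\abs{x}$ and satisfies $u^2 = -1$.

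By the bicommutant theorem, if $w,w' \in W$ are injective and $wTw' \in W$, then $T \in W$. Thus $s := a - uau^*$ lies in $W$. It anticommutes with $u$, and $y = sx$, so $s$ is injective. As $[a,y] = s^2x$, equation~\eqref{vy} gives $v_bs^2 = s[b,x]$, whence
\[
	\{v_b,x\}s^2 = 2s(bx^2 - xbx).
\]
It follows that $ubu^* \in W$ and that $v_bs^2 = s(b-ubu^*)x$, where $s(b-ubu^*) \in W$ commutes with $u$. So the operators $v_bs^2$ commute with one another and anticommute with $s$. Since $s$ has dense range, the same is true of the $v_b$.

If $p \geq 2$, antisymmetry now gives $\chi = 0$. If $p = 1$, then $\chi$ both commutes and anticommutes with $s$, and again $\chi = 0$. This contradicts unitarity.
\end{proof}

Next, let us check that our axioms hold in the motivating example.

\begin{lemma}\label{converse}
Every almost-commutative spectral triple $(\cA,\cH,D)$ is absolutely continuous. If $X$ is an oriented $p$-manifold, then $(\cA,\cH,D-\Phi)$ is admissible for some self-adjoint bundle endomorphism $\Phi$.
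\end{lemma}

\begin{proof}
Let $P : \End(H) \to A$ be the orthogonal projection for the inner product $\re\tr(S^*T)$; it is a \Star-preserving $A$-bimodule map. Choose sections $\zeta_i$ with $\sum_i |\zeta_i\rangle\langle\zeta_i| = 1$ pointwise. Then $\tau(a) = \int_X \re\tr a$, and we may take $(\xi|\eta) = P(|\xi\rangle\langle\eta|)$.

Now let $\nabla^0$ be a unitary connection on $H$. For a vector field $Y$, the formula $\theta_Y(a) = (1-P)[\nabla^0_Y,a]$ is tensorial and defines \Star-derivations $A_x \to \End(H_x)$. If $(a_i)$ is an orthonormal basis of $A_x$, then $\sum_i aa_i \otimes a_i^* = \sum_i a_i \otimes a_i^*a$ for $a \in A_x$, and $z = \sum_i a_ia_i^*$ is central and invertible. Hence $\theta_Y = [\omega_Y,\cdot\,]$, where $\omega_Y$ is the skew-adjoint part of $\sum_i \theta_Y(a_i)a_i^*z^{-1}$. The unitary connection $\nabla = \nabla^0 - \omega$ therefore satisfies $[\nabla_Y,\cA] \subset \cA$.

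The symmetric part $D_0$ of $c \circ \nabla$ has the same principal symbol as $D$, and $[D_0,a] = \sum_k c(e^k)[\nabla_{e_k},a]$ in a local orthonormal frame. So we may take $\Phi = D - D_0$, $\cV_0 = c(\Omega^1(X,\bR))$, and $\chi$ the chirality operator. Bundle endomorphisms are regular because $D_0^2$ has scalar principal symbol.
\end{proof}

\subsection{Reconstruction theorems}

We are now ready to state our main result.

\begin{theorem}\label{main}
Let $(\cA,\cH,D)$ be an admissible spectral triple. Then $\cZ = C^\infty(X,\bR)$ for a compact Riemannian manifold $X$, and $(\cA,\cH,D)$ is fibred over $X$. The norm closure $\overline{A_x}$ of each fibre has exactly one tracial state, which is faithful. If the triple is finitely summable, then $\overline{A_x}$ is simple.
\end{theorem}

The triple is a finite direct sum over the components of $X$, so the first consequence need only be stated in the connected case.

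\begin{corollary}\label{criterion}
Let $(\cA,\cH,D)$ be admissible, and suppose that $\cA$ has no central projections other than $0$ and $1$. The fibres $A_x$ are finite-dimensional if and only if $\overline{\cA}$ has a non-zero finite-dimensional representation; if it has none and $\cA$ is complex, then $\cA''$ is of type $\mathrm{II}_1$. Moreover, the following are equivalent:
\begin{enumerate}
\item $(\cA,\cH,D)$ is almost-commutative.
\item $\cHi$ is a finitely generated $\cA$-module, and $\overline{\cA}$ has a non-zero finite-dimensional representation.
\item $\liminf_{\lambda \to \infty} \lambda^{-\dim X}N(\lambda) < \infty$.
\end{enumerate}
\end{corollary}

The second consequence is the corrected and strengthened form of \cite{Ca12}*{Theorem 2.17}.

\begin{corollary}\label{based}
Let $(\cA,\cH,D)$ be a spectral triple with a base $\cB$, and let $p \geq 1$. Then $(\cA,\cH,D)$ is almost-commutative over a compact oriented Riemannian $p$-manifold $X$, with $\cB = C^\infty(X,\bR)$, if and only if:
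\begin{enumerate}
\item $(\cB,\cH,D)$ is regular, of metric dimension $p$, of Dirac type, and pre-orientable in degree $p$;
\item $(\cB,\cH,D)$ and $(\cA,\cH,D)$ are absolutely continuous.
\end{enumerate}
\end{corollary}

Until Theorem~\ref{main} is proved, let $(\cA,\cH,D)$ be admissible. Define the compact space $X$ by $\overline{\cZ} = C(X,\bR)$, and let $\mu$ be the measure on $X$ given by $\tau$. Let $L^2(\tau)$ be the real Hilbert space obtained by completing $\cA$ in the norm $\norm{a}_\tau = \tau(a^*a)^{1/2}$. Let $\cV$ be the $\cZ$-module spanned by $\cV_0$. For $v,w \in \cV$ and $a \in \cA$, put
\begin{equation}\label{defs}
	g(v,w) = -\tfrac12\{v,w\}, \quad \nabla_v = -\tfrac12\{D,v\}, \quad \delta_v(a) = [\nabla_v,a] = -\tfrac12\{v,[D,a]\}.
\end{equation}
Then $g$ is a positive $\cZ$-valued bilinear form, and $\nabla_v$ is skew-symmetric on $\cHi$. If $[D,a] = \sum_j a_jv_j$, then $\delta_v(a) = \sum_j a_jg(v,v_j)$. Thus $\delta_v$ is a \Star-derivation of $\cA$, which preserves $\cZ$ and depends $\cZ$-linearly on $v$.

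\begin{NB}
We shall need the following facts. They are proved in the appendix, which uses only the definitions above.
\begin{itemize}
\item The trace $\tau$ is faithful, so $\mu$ has full support. The algebra $\cA$ is Fr\'echet, and $\cZ$ is stable under smooth functional calculus (Lemma~\ref{frechet}).
\item There are $\gamma_1,\dots,\gamma_m \in \cV$ with $[D,a] = \sum_k \delta_k(a)\gamma_k$, where $\delta_k = \delta_{\gamma_k}$. The topology of $\cA$ is given by the norms $\abs{a}_n = \max_I \norm{\delta_Ia}_\tau$, where $\delta_I$ runs over the products of at most $n$ of the $\delta_k$ (Lemmas~\ref{frame} and~\ref{sobolev}).
\item Each $\nabla_v$ generates a unitary group $U^v_t$ that acts smoothly on $\cHi$, and $\alpha^v_t(a) = U^v_taU^v_{-t}$ is a smooth group of automorphisms of $\cA$ (Lemma~\ref{flows}).
\item If $M \subset \overline{\cA}$ is a norm-closed real subspace invariant under all the $\alpha^v_t$, then the orthogonal projection $P_M$ onto its closure in $L^2(\tau)$ maps $\cA$ into $\cA \cap M$ (Lemma~\ref{invariant}).
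\item If the triple is finitely summable, then every non-zero quotient of $\overline{\cA}$ has a tracial state (Lemma~\ref{quotient}).
\end{itemize}
\end{NB}

The first step is to show that the centre is large enough to account for all traces.

\begin{lemma}\label{centre}
There is a continuous positive projection $E : \cA \to \cZ$ with $\tau(ba) = \tau(bE(a))$ for $a \in \cA$ and $b \in \cZ$. It vanishes on commutators, and every tracial state $\phi$ on $\overline{\cA}$ satisfies $\phi = \phi \circ E$ on $\cA$.
\end{lemma}

\begin{proof}
Let $M$ be the closed real span of the commutators and the skew-adjoint elements, and let $E = 1 - P_M$. By Lemma~\ref{invariant}, $E(a) \in \cA$ and $a - E(a) \in M$. An element of $\cA$ is orthogonal to $M$ exactly when it lies in $\cZ$, and tracial states vanish on $M$. Positivity follows from $\tau(b^2E(a)) = \tau(bab)$ for $b \in \cZ$, and continuity from the closed graph theorem.
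\end{proof}

The second step is to reconstruct the manifold. For $b \in \cZ$, we have $[D,b] \in \cV$; put
\[
	\Gamma(b) = -[D,b]^2 = \delta_{[D,b]}(b) = \sum_k (\delta_kb)^2.
\]

\begin{lemma}\label{manifold}
The space $X$ is a compact Riemannian manifold with $\cZ = C^\infty(X,\bR)$ and $\Gamma(b) = \abs{db}^2$. Moreover, $\mu = \rho\vol$ for a smooth function $\rho > 0$.
\end{lemma}

\begin{proof}
Let $K_x = \{b \in \cZ \mid \Gamma(b)(x) = 0\}$. This is a subspace whose codimension $n(x) \leq m$ is lower semi-continuous in $x$. Call a linear functional on $\cZ$ a \term{tangent vector} at $x$ if it vanishes on $K_x$. For example, $b \mapsto (\delta_vb)(x)$ is a tangent vector at $x$ for every $v \in \cV$.

\emph{Step 1: $n(x)$ is locally constant.} Let $\alpha = \alpha^v_t$, which acts on $\cZ$ by $b \mapsto b \circ \varphi$ for a homeomorphism $\varphi$. For $f,b \in \cZ$,
\[
	\Gamma(f\cos\lambda b) + \Gamma(f\sin\lambda b) = \Gamma(f) + \lambda^2f^2\Gamma(b).
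\]
By Lemma~\ref{flows}, $\alpha$ is bounded for $\abs{\cdot}_1$ and $\alpha^{-1}$ is bounded for $\abs{\cdot}_0$. Letting $\lambda \to \infty$, we find
\[
	\int \alpha(f)^2\,\Gamma(\alpha b)\,d\mu \leq C\int f^2\,\Gamma(b)\,d\mu \leq C'\int \alpha(f)^2\alpha(\Gamma(b))\,d\mu.
\]
Since $f$ is arbitrary, $\Gamma(\alpha b) \leq C'\alpha(\Gamma(b))$. The same holds for $\alpha^{-1}$, so $\alpha(K_{\varphi(x)}) = K_x$. Thus $\varphi$ carries tangent vectors to tangent vectors and preserves each closed set $Y = \{x \mid n(x) \leq j\}$.

Now apply Lemma~\ref{invariant} to the space $M$ of functions in $C(X,\bR)$ that vanish on $Y$. The function $q = P_M1$ lies in $M$. For $f \in M$, the function $1-q$ is orthogonal to $f^2(1-q) \in M$, so $q = 1$ off $Y$. Hence $Y$ is open.

\emph{Step 2: local translations.} Fix $x_0$, let $n = n(x_0)$, and choose $y^1,\dots,y^n \in \cZ$ that vanish at $x_0$ and form a basis modulo $K_{x_0}$. The matrix $g([D,y^i],[D,y^j])$ is invertible near $x_0$. Inverting it by functional calculus, we find $v_1,\dots,v_n \in \cV$ such that the derivations $\partial_i = \delta_{v_i}$ satisfy $\partial_iy^j = \delta_i^j$ on an open set $U_0 \ni x_0$. By Step 1, we may assume that tangent vectors at points of $U_0$ are determined by their values on the $y^j$.

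For $t \in \bR^n$, let $\alpha_t = \alpha^{v_1}_{t_1}\cdots\alpha^{v_n}_{t_n}$, and write $\alpha_tb = b \circ \varphi_t$. Choose $\epsilon > 0$ and an open set $U_1 \ni x_0$ such that $\abs{y} < \epsilon$ on $U_1$ and $\varphi_t(U_1) \subset U_0$ for $\abs{t} < 2\epsilon$. For such $t$ and for $x \in U_1$, we have $y(\varphi_tx) = y(x) + t$. Moreover,
\begin{equation}\label{translate}
	\frac{\partial}{\partial t_i}(\alpha_tb)(x) = (\partial_i\alpha_tb)(x), \qquad b \in \cZ.
\end{equation}
Indeed, by Step 1 both sides are tangent vectors at $\varphi_t(x)$, and since derivations are local, both send $y^j$ to $\delta_i^j$.

\emph{Step 3: functions with zero gradient.} Let $\cK = \{k \in \cZ \mid \Gamma(k) = 0 \text{ on } U_1\}$, an algebra stable under smooth functional calculus. We claim that there is an open set $U$, with $x_0 \in U \subset U_1$, on which every element of $\cK$ is constant.

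Choose $f \in \cZ$, supported in $U_1$ and equal to $1$ on an open set $U_2 \ni x_0$. For $k \in \cK$ we have $\delta_I(fk) = k\,\delta_If$. The operator norm is continuous on $\cA$, so for a suitable $l$,
\[
	\sup_{U_2}\abs{k} \leq \norm{fk} \leq C\abs{fk}_l \leq C'\norm{k}_\tau.
\]
If $\cK$ separates the points $x_1,\dots,x_d \in U_2$, then there are $k_j \in \cK$ with disjoint supports, $0 \leq k_j \leq 1$ and $k_j(x_j) = 1$. Summing the squared inequalities gives $d \leq C'^2\mu(X)$. So $\cK$ partitions $U_2$ into finitely many joint level sets. These are relatively closed, hence open, which proves the claim.

\emph{Step 4: charts.} Let $b \in \cZ$, and let $\psi \in C^\infty_c(\bR^n,\bR)$ be supported in $\abs{s} < \epsilon$. The integral
\[
	k = \int_{\bR^n} \psi(t+y)\,\alpha_t(b)\,dt
\]
converges in $\cZ$. By~\eqref{translate}, at a point of $U_1$ the function $\partial_ik$ is the integral of a $t_i$-derivative, so $k \in \cK$. Thus $k(x) = k(x_0)$ for $x \in U$, that is,
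\[
	\int \psi(s)\,b(\varphi_{s-y(x)}x)\,ds = \int \psi(s)\,b(\varphi_sx_0)\,ds.
\]
Since $\psi$ and $b$ are arbitrary, $\varphi_{s-y(x)}(x) = \varphi_s(x_0)$ for $\abs{s} < \epsilon$. Taking $s = y(x)$ gives $x = \varphi_{y(x)}(x_0)$. Hence $y$ maps $U$ homeomorphically onto the open set $\{t \mid \abs{t} < \epsilon,\ \varphi_t(x_0) \in U\}$, with inverse $t \mapsto \varphi_t(x_0)$.

Every $b \in \cZ$ is smooth in this chart, because $t \mapsto (\alpha_tb)(x_0)$ is smooth. In particular, any two such charts are smoothly compatible. Conversely, functional calculus and partitions of unity show that every smooth real function lies in $\cZ$. By the chain rule, $\Gamma$ defines a smooth positive definite form on $T^*X$.

Finally, $\int \partial_ib\,d\mu = -\int bh_{v_i}\,d\mu$ with $h_{v_i} \in \cZ$, by Lemma~\ref{sobolev}. So in the chart, the distribution $\mu$ solves the system $\partial\mu/\partial y^i = h_{v_i}\mu$ and is therefore a smooth function. If it vanished at one point it would vanish nearby, contradicting the fact that $\mu$ has full support.
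\end{proof}

With the manifold in hand, the same flows will trivialise the bundles.

\begin{proof}[Proof of Theorem~\ref{main}]
First, let us construct the fibres. For $\xi,\eta \in \cHi$, the smooth function $h(\eta,\xi) = \rho\,\bigl(E(\xi|\eta) + iE(\xi|i\eta)\bigr)$ depends continuously on $\xi$ and $\eta$, and is characterised by
\begin{equation}\label{fibreip}
	\ip{\eta,b\xi} = \int_X b\,h(\eta,\xi)\,d{\vol}, \qquad b \in \cZ.
\end{equation}
It is therefore a positive semi-definite Hermitian form at each point $x$. Let $H^\infty_x$ be the Fr\'echet quotient of $\cHi$ by its null space, let $H_x$ be the Hilbert completion, and let $\xi(x)$ denote the class of $\xi$.

If a bounded operator $T$ preserves $\cHi$ and commutes with $\cZ$, then $h(T\xi,T\xi) \leq \norm{T}^2h(\xi,\xi)$ by~\eqref{fibreip}, so $T$ induces $T(x) \in B(H_x)$. Let $A_x = \{a(x) \mid a \in \cA\}$, with the quotient topology. For $b \in \cZ$, the operator $[D,b](x)$ is skew-adjoint, commutes with $A_x$, and has square $-\abs{db}^2(x)$. It thus depends only on $db(x)$, and defines the required Clifford action.

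Next, let us prove local triviality, using the chart $U$ around $x_0$ constructed above. Let $U_t = U^{v_1}_{t_1}\cdots U^{v_n}_{t_n}$. The map $\varphi_t$ is a composite of flows of smooth vector fields; let $J_t$ be its Jacobian with respect to $\vol$. A change of variables in~\eqref{fibreip} gives
\[
	h(U_t\eta,U_t\xi) = J_t \cdot h(\eta,\xi) \circ \varphi_t.
\]
Put $W_t = J_t(x_0)^{-1/2}U_t$. For $x \in U$ and $t = y(x)$, the operator $W_t$ then induces a unitary $H_x \to H_{x_0}$ that carries $H^\infty_x$ onto $H^\infty_{x_0}$ and $A_x$ onto $A_{x_0}$. In this trivialisation, $\xi \in \cHi$ and $a \in \cA$ become the smooth functions $t \mapsto (W_t\xi)(x_0)$ and $t \mapsto (\alpha_ta)(x_0)$.

Conversely, let $F \in C^\infty_c(U,H^\infty_{x_0})$. Recall that $C^\infty(X,\mathcal{E}) = C^\infty(X) \widehat{\otimes}_\pi \mathcal{E}$ for any Fr\'echet space $\mathcal{E}$, and that $\widehat{\otimes}_\pi$ preserves surjections of Fr\'echet spaces~\cite{Tr}*{Chapters 43, 44, 50, 51}. So $F$ lifts to some $\tilde{F} \in C^\infty_c(U,\cHi)$, and the module action extends to a continuous map $\mathsf{m} : C^\infty(X,\cHi) \to \cHi$ with $\mathsf{m}(G)(x) = G(x)(x)$. For $G(x) = W_{y(x)}^{-1}\tilde{F}(x)$, the vector $\mathsf{m}(G)$ is supported in $U$ and is represented by $F$. The same argument applies to $\cA$, with $\alpha_t$ in place of $W_t$.

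Thus a section with compact support in $U$ is smooth in the trivialisation exactly when it comes from $\cHi$ or $\cA$, respectively. With partitions of unity and~\eqref{fibreip}, this gives (1) and (2) of Definition~\ref{fibred}.

Finally, consider traces. The state $\tau_x(T) = \rho(x)^{-1}\sum_i \re\ip{\zeta_i(x),T\zeta_i(x)}$ on $\overline{A_x}$ satisfies $\tau_x(a(x)) = E(a)(x)$. In particular, it is tracial and $H_x \neq 0$. Lemma~\ref{centre}, applied to the pull-back of any tracial state on $\overline{A_x}$, shows that there is no other. Positivity of $E$ gives
\[
	\norm{a(x)\xi(x)}^2 = \rho(x)\,E\bigl(a(\xi|\xi)a^*\bigr)(x) \leq \rho(x)\norm{(\xi|\xi)}\,\tau_x\bigl(a(x)^*a(x)\bigr),
\]
and this inequality extends to $\overline{A_x}$, so $\tau_x$ is faithful. In the finitely summable case, Lemma~\ref{quotient} shows that any proper closed ideal of $\overline{A_x}$ is annihilated by a tracial state. That state is $\tau_x$, so the ideal is zero.
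\end{proof}

\begin{proof}[Proof of Corollary~\ref{criterion}]
Since $X$ is connected, all the fibres are isomorphic. If they are finite-dimensional, then $\overline{\cA}$ certainly has a finite-dimensional representation. Conversely, let $\pi$ be an irreducible finite-dimensional representation. It restricts on $\cZ$ to evaluation at some $x$, so by Lemma~\ref{centre} its normalised trace is $a \mapsto \tau_x(a(x))$. Hence $\pi(a) = 0$ implies $a(x) = 0$, and $A_x$ is finite-dimensional.

If $\cA$ is complex, then $\sum_i \ip{\zeta_i,\cdot\,\zeta_i}$ is a faithful normal trace on $\cA''$, by Lemma~\ref{frechet}. A type I summand would therefore have a direct summand $M_k(C(Y))$, and evaluation at a point of $Y$ would give a finite-dimensional representation of $\overline{\cA}$.

It is clear that (1) implies (2). Under (2), $H^\infty_x$ is finitely generated over the finite-dimensional algebra $A_x$, so the triple is almost-commutative over $X$, and (3) follows from Weyl's law.

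To see that (3) implies (1), let $n = \dim X$, and let $Q$ be a coordinate cube that is relatively compact in a trivialising chart. For finite $d \leq \dim H_x$, choose $\xi_1,\dots,\xi_d \in \cHi$ that are pointwise orthonormal on $Q$. For $f \in C^\infty_c(Q,\bC^d)$ and $\xi = \sum_j f_j\xi_j$, we have
\[
	D\xi = \sum_i c(dy^i)\sum_j \frac{\partial f_j}{\partial y^i}\,\xi_j + \sum_j f_jD\xi_j.
\]
Thus $\norm{D\xi} \leq C\norm{df}_{L^2} + C_d\norm{f}_{L^2}$ and $\norm{f}_{L^2} \leq C\norm{\xi}$, with $C$ independent of $d$. Comparison with the Dirichlet Laplacian of $Q$ through the min-max principle gives
\begin{equation}\label{weyl}
	\liminf_{\lambda \to \infty} \lambda^{-n}N(\lambda) \geq \kappa d,
\end{equation}
where $\kappa > 0$ is independent of $d$. Under (3), $H_x$ is therefore finite-dimensional.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{based}]
The necessity of (1) is standard~\cite{Ca12}*{\S 2.3}, and that of (2) follows from Lemma~\ref{converse}.

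Assume (1) and (2). By Lemma~\ref{orderone}, $(\cB,\cH,D)$ is admissible with $\cV_0 = [D,\cB]$, so it is fibred over a manifold $X$ with $\cB = C^\infty(X,\bR)$. By antisymmetry, $\chi$ is Clifford multiplication by the complex $p$-form $\omega = \sum b_0\,db_1 \wedge \dots \wedge db_p$, which therefore vanishes nowhere. So every component of $X$ has dimension at least $p$. Since $N(\lambda) = O(\lambda^p)$, inequality~\eqref{weyl} shows that every component has dimension exactly $p$ and that $H$ has finite rank. The relation $\chi^2 = 1$ forces $\omega$ or $i\omega$ to be real, which orients $X$.

Each $a \in \cA$ is a $C^\infty(X)$-linear operator on $C^\infty(X,H)$, hence a bundle endomorphism. As $[D,a]$ is bounded, its principal symbol vanishes, so $a$ commutes with the Clifford action. Finally, using the vectors $\zeta_i$ and the inner product belonging to $\cA$, the map
\[
	T \mapsto \sum_i (T\zeta_i|\zeta_i)
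\]
is a $\cB$-linear projection of $C^\infty(X,\End(H))$ onto $\cA$. It is given by a smooth field of idempotents, whose image is the required sub-bundle $A$.
\end{proof}

\section{Next steps}

Before considering extensions, let us observe that none of the four ingredients of admissibility can simply be deleted from Theorem~\ref{main}.
\begin{enumerate}
\item \emph{Pre-orientability.} The even smooth functions on the circle, with $D = -i\,d/dt$ on $L^2(S^1)$ and $\cV_0 = [D,\cZ]$, satisfy all the other conditions. Here $X$ is a closed interval.
\item \emph{Absolute continuity.} With the same $D$, take the smooth functions satisfying $f(t+\pi) = f(t)$ for $t \in [0,1]$, and let $\cV_0 = i\bR$. Here $X$ is a graph with two branch points.
\item \emph{Regularity.} On $L^2(\bT^2,\bC^2)$, let $D = -i(\sigma_1\partial_s + \sigma_2\sin^2(s)\,\partial_t)$, where the $\sigma_j$ are the Pauli matrices. The operators $\partial_s \pm i\sin^2(s)\,\partial_t$ are subelliptic~\cite{Ho}*{Chapter XXVII}, so $D$ has compact resolvent and $\cHi = C^\infty(\bT^2,\bC^2)$. All the other conditions hold for $\cA = C^\infty(\bT^2)$ and $\cV_0 = i\bR\sigma_1 + i\bR\sigma_2$, but the metric degenerates.
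\item \emph{Dirac type.} Let $\cA$ consist of the $f \in C^\infty(\bT^2,M_2(\bC))$ with $f(-t) = \sigma_3f(t)\sigma_3$, acting on $\bC^2$-valued spinors with the flat Dirac operator. The other conditions hold with $\cV_0$ spanned by the constant Clifford generators, but $X$ is the orbifold $\bT^2/\{\pm1\}$, and the fibre degenerates at its four singular points.
\end{enumerate}

On the other hand, pre-orientability is used only to produce the frame of Lemma~\ref{frame}. Theorem~\ref{main} and Corollary~\ref{criterion} thus hold whenever $\cV$ has such a frame, as it does for a Clifford module over a non-orientable manifold.

The last example shows what our method leaves out. The one-forms of orbifolds and of general Connes--Landi deformations are not generated by central elements, and a theorem covering them must allow a singular base. We have not proved such a theorem. Nor have we examined the vertical part of $D$ when the fibres are infinite-dimensional, where the model to aim for is the factorisation of Dirac operators along Riemannian submersions~\cite{KvS}.

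\appendix
\section{Analytic results}

Throughout this appendix, $(\cA,\cH,D)$ is admissible, and we use the notation~\eqref{defs}. We may replace $\cH$ by $\cH^{\oplus r}$, with all operators acting diagonally and $(\xi|\eta) = \sum_i(\xi_i|\eta_i)$. We therefore assume that $r = 1$, and write $\zeta = \zeta_1$, so that $\norm{a}_\tau = \norm{a\zeta}$.

Let $\op^k$ denote the space of real-linear operators on $\cHi$ that extend to bounded maps $\cH^{s+k} \to \cH^s$ for all $s \in \bZ$. It is closed under adjoints with respect to $\re\ip{\cdot,\cdot}$.

\subsection{The Fr\'echet algebra}

The first lemma adapts \cite{Con13}*{\S 2} to the absence of finiteness.

\begin{lemma}\label{frechet}
The trace $\tau$ is faithful, and
\begin{equation}\label{bounded}
	\norm{a\xi} \leq \norm{(\xi|\xi)}^{1/2}\norm{a\zeta}, \qquad \xi \in \cHi,
\end{equation}
for all $a$ in the strong closure of $\cA$. If such an $a$ satisfies $a\zeta \in \cHi$, then $a \in \cA$.

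The norms $\norm{a\zeta}_n$ make $\cA$ a Fr\'echet \Star-algebra, for which the operator norm, the action on $\cHi$ and the inner product are continuous. For $b \in \cZ^l$, the map $f \mapsto f(b)$ sends $C^\infty(\bR^l,\bR)$ continuously into $\cZ$, and the $\delta_v$ obey the chain rule.
\end{lemma}

\begin{proof}
For $a \in \cA$, we have $\norm{a\xi}^2 = \tau(a(\xi|\xi)a^*) \leq \norm{(\xi|\xi)}\tau(a^*a)$. This gives faithfulness and, by taking strong limits,~\eqref{bounded}. Hence $(\xi|\eta)$ is unique, and
\[
	(a\xi|\eta) = a(\xi|\eta), \qquad (\xi|\eta)^* = (\eta|\xi), \qquad (\zeta|\zeta) = 1.
\]
The real-orthogonal projection of $\xi \in \cHi$ onto $\overline{\cA\zeta}$ is $(\xi|\zeta)\zeta$, so $\overline{\cA\zeta} \cap \cHi = \cA\zeta$. Together with~\eqref{bounded}, this proves the membership criterion, and it also shows that $\cA$ is complete.

By~\eqref{bounded}, the inclusion $\cA \to B(\cH)$ has closed graph. The algebraic operations are separately continuous for the Hilbert norms, so they too have closed graphs in each variable. Since separately continuous bilinear maps of Fr\'echet spaces are continuous, the continuity claims follow.

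Finally, $[D,b_i]$ commutes with $\cZ$, so for a polynomial $f$,
\[
	Df(b)\xi = f(b)D\xi + \sum_i (\partial_if)(b)[D,b_i]\xi.
\]
By induction, $\norm{f(b)\xi}_n \leq C_{n,\xi}\norm{f}_{C^n(Q)}$, where $Q$ is a cube containing the joint spectrum of $b$. Polynomial approximation completes the proof.
\end{proof}

In particular, every open cover of $X$ admits a subordinate partition of unity $\sum_\beta \phi_\beta^2 = 1$ with $\phi_\beta \in \cZ$.

\subsection{Frames and Sobolev norms}

Pre-orientability now replaces finiteness as the source of a finite frame.

\begin{lemma}\label{frame}
There are $\gamma_1,\dots,\gamma_m \in \cV$ such that $v = \sum_k g(\gamma_k,v)\gamma_k$ for all $v \in \cV$. Consequently, $[D,a] = \sum_k \delta_k(a)\gamma_k$, where $\delta_k = \delta_{\gamma_k}$.
\end{lemma}

\begin{proof}
Fix $x \in X$, and write $\chi$ as a finite linear combination of products $av_1\cdots v_p$. By the Gram--Schmidt process and functional calculus, there are $e_1,\dots,e_q \in \cV$, orthonormal near $x$, with the following property: for each $v$ occurring in $\chi$, the element $v' = \sum_i g(e_i,v)e_i$ satisfies $g(v-v',v-v')(x) = 0$.

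Let $\chi'$ be obtained from $\chi$ by replacing each $v$ with $v'$. Since $\norm{w}^2 = \norm{g(w,w)}$ for $w \in \cV$, there is $f \in \cZ$ with $f = 1$ on a neighbourhood $U$ of $x$ and $\norm{f(\chi-\chi')} \leq \frac12$. We may assume that the $e_i$ are orthonormal on $U$.

Now let $v \in \cV$ be arbitrary, let $\phi \in \cZ$ be supported in $U$, and put $w = \phi\,(v - \sum_i g(e_i,v)e_i)$. Then $w$ anticommutes with every $e_i$, so $w\chi' = (-1)^p\chi'w$, whereas $w\chi = (-1)^{p+1}\chi w$. Hence
\[
	2w\chi = w(\chi-\chi') - (-1)^p(\chi-\chi')w.
\]
As $fw = w$, this gives $2\norm{w} \leq \norm{w}$, so $w = 0$. Cover $X$ by finitely many such sets $U_\beta$, and let the $\gamma_k$ be the elements $\phi_\beta e_{\beta,i}$ for a subordinate partition $\sum_\beta\phi_\beta^2 = 1$.
\end{proof}

Next, let us record the orders of our operators. If $T$ is regular, then the expansion $\abs{D}^nT = \sum_j\binom{n}{j}\ad_{\abs{D}}^j(T)\abs{D}^{n-j}$ and its analogue for $T^*$ show that $T \in \op^0$. Likewise $[\abs{D},T] \in \op^0$, so that $[D^2,T] = \{\abs{D},[\abs{D},T]\} \in \op^1$. The elements of $\cA$ have the same two properties, by induction from $Da = aD + \sum_j a_jv_j$ and because $[D^2,a] = \{D,[D,a]\}$. Hence so do all $v \in \cV$, and
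\begin{equation}\label{orders}
	\nabla_v \in \op^1, \qquad [\nabla_v,D] = \tfrac12[D^2,v] \in \op^1, \qquad [D^2,\nabla_v] \in \op^2.
\end{equation}

For $\eta \in \cHi$, let $\iota_\eta : L^2(\tau) \to \cH$ be the bounded map $a \mapsto a\eta$. Its adjoint is given on $\cHi$ by $\iota_\eta^*\xi = (\xi|\eta)$, and on $\cA$ we have
\begin{equation}\label{iota}
	D\iota_\eta = \iota_{D\eta} + \sum_k \iota_{\gamma_k\eta}\delta_k, \qquad \nabla_v\iota_\eta = \iota_{\nabla_v\eta} + \iota_\eta\delta_v.
\end{equation}

\begin{lemma}\label{sobolev}
For $v \in \cV$, there is $h_v \in \cZ$ such that $\tau(\delta_va) = -\tau(h_va)$ and
\begin{equation}\label{leibniz}
	\delta_v(\xi|\eta) = (\nabla_v\xi|\eta) + (\xi|(\nabla_v - h_v)\eta).
\end{equation}
Moreover, $\norm{a\eta}_n \leq C_{n,\eta}\abs{a}_n$ and $\abs{(\xi|\eta)}_n \leq C_{n,\eta}\norm{\xi}_n$. In particular, $\abs{a}_n$ is equivalent to $\norm{a\zeta}_n$, and $\iota_\eta\iota_{\eta'}^* \in \op^0$ for all $\eta,\eta' \in \cHi$.
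\end{lemma}

\begin{proof}
Since $\nabla_v$ is skew-symmetric,
\[
	\tau\bigl(\delta_v(a)(\xi|\eta)\bigr) = \re\ip{\eta,[\nabla_v,a]\xi} = -\tau\bigl(a(\xi|\nabla_v\eta) + a(\nabla_v\xi|\eta)\bigr).
\]
For $\xi = \eta = \zeta$, this gives the first formula with $h_v = (\zeta|\nabla_v\zeta) + (\nabla_v\zeta|\zeta)$. This element is self-adjoint, and it is central because $\tau \circ \delta_v$ vanishes on commutators. Integrating by parts in the general case then gives~\eqref{leibniz}.

The two estimates follow by induction on $n$ from~\eqref{iota} and~\eqref{leibniz}, respectively. The norms are equivalent because $a = (a\zeta|\zeta)$. The operators $\iota_\eta\iota_{\eta'}^*$ are bounded on $\cH^n$ for $n \geq 0$, and their adjoints have the same form.
\end{proof}

\subsection{Flows}

We can now integrate the derivations $\delta_v$. The main point is that the unitary group generated by $\nabla_v$ normalises $\cA$, which can fail without absolute continuity.

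\begin{lemma}\label{flows}
For $v \in \cV$, the operator $\nabla_v$ is essentially skew-adjoint on $\cHi$, and the unitary group $U_t = U^v_t$ that it generates satisfies $\norm{U_t\xi}_n \leq e^{c_n\abs{t}}\norm{\xi}_n$. The formula $\alpha_t^v(a) = U_taU_{-t}$ defines automorphisms of $\cA$ that are bounded for each norm $\abs{\cdot}_n$, locally uniformly in $t$. Both groups have smooth orbits, in $\cHi$ and $\cA$ respectively, and $\alpha^v$ has generator $\delta_v$.
\end{lemma}

\begin{proof}
Write $\nabla = \nabla_v$ and $\Delta = 1 + D^2$. By~\eqref{orders}, $[\Delta^n,\nabla] \in \op^{2n}$, so
\[
	\abs{\re\ip{\Delta^n\xi,\nabla\xi}} \leq c_n\norm{\xi}_n^2.
\]
Let $P_j$ be the spectral projection of $\Delta$ for $[1,j]$. The bounded skew-adjoint operator $V_j = P_j\nabla P_j$ satisfies the same inequality, so $\norm{e^{tV_j}\xi}_n \leq e^{c_n\abs{t}}\norm{\xi}_n$. Also, $\norm{(\nabla - V_j)\xi}_n \leq C_nj^{-1/2}\norm{\xi}_{n+2}$. By Duhamel's formula, $e^{tV_j}\xi$ converges in $\cHi$, locally uniformly in $t$, for each $\xi \in \cHi$. The limit is a unitary group $U_t$ with the stated bounds and with $\frac{d}{dt}U_t\xi = U_t\nabla\xi$. Being dense and invariant, $\cHi$ is a core for its generator.

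Next, we claim that $(\lambda - \delta_v)\cA$ is dense in $L^2(\tau)$ for large $\lambda > 0$. Suppose that $f$ is orthogonal to it. By~\eqref{leibniz} with $\eta = \zeta$, for all $\xi \in \cHi$,
\[
	\abs{\re\ip{\iota_\zeta f,(\lambda-\nabla)\xi}} \leq C\norm{f}_\tau\norm{\xi} \leq C\lambda^{-1}\norm{f}_\tau\norm{(\lambda-\nabla)\xi},
\]
where $C$ is the norm of $\iota_{(\nabla-h_v)\zeta}$. Since $(\lambda-\nabla)\cHi$ is dense, $f = 0$ when $\lambda > C$.

Now let $T$ be a bounded real-linear operator commuting with $\cA$, fix $\xi,\eta \in \cHi$, and put
\[
	F_t(a) = \re\ip{\eta,[U_taU_{-t},T]\xi} = \re\ip{U_ta^*U_{-t}\eta,T\xi} - \re\ip{T^*\eta,U_taU_{-t}\xi}.
\]
Then $F_0 = 0$ and $\frac{d}{dt}F_t(a) = F_t(\delta_va)$. By~\eqref{bounded}, the continuity of the inner product, and the bounds on $U_t$, we have $\abs{F_t(a)} \leq C'e^{c\abs{t}}\norm{a}_\tau$. So for large $\lambda$, the Laplace transform $\int_0^\infty e^{-\lambda t}F_t\,dt$ is a bounded functional on $L^2(\tau)$. Integration by parts shows that it vanishes on $(\lambda-\delta_v)\cA$, so it is zero. Hence $F_t = 0$ for $t \geq 0$, and replacing $v$ by $-v$ gives the same for $t \leq 0$.

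By the bicommutant theorem on the underlying real Hilbert space, $U_taU_{-t}$ lies in the strong closure of $\cA$. It preserves $\cHi$, so it belongs to $\cA$ by Lemma~\ref{frechet}. The remaining claims follow from $\alpha^v_t(a)\zeta = U_taU_{-t}\zeta$ and Lemmas~\ref{frechet} and~\ref{sobolev}.
\end{proof}

\subsection{Invariant subspaces}

By Lemma~\ref{sobolev}, the formal adjoint of $\delta_k$ in $L^2(\tau)$ is $\delta_k^* = -\delta_k - h_{\gamma_k}$. We shall use the Laplacian
\begin{equation}\label{laplacian}
	L = \sum_k \delta_k^*\delta_k = -\sum_k \delta_k^2 - \delta_{v_0}, \qquad v_0 = \sum_k h_{\gamma_k}\gamma_k,
\end{equation}
to smooth elements of $L^2(\tau)$, and so we first need its elliptic regularity.

\begin{lemma}\label{elliptic}
The positive operator $L$ is essentially self-adjoint on $\cA$. For its closure, $\bigcap_n \dom L^n = \cA$, and the graph norm of $L^n$ is equivalent to $\abs{\cdot}_{2n}$.
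\end{lemma}

\begin{proof}
For linear maps $S,S' : \cA \to \cHi$, write $S \equiv S'$ if $(S-S')\iota_\zeta^* \in \op^1$. By Lemma~\ref{sobolev} and~\eqref{iota}, we have $R\iota_\eta \equiv 0$ and $\iota_\eta\delta_v \equiv 0$ for all $R \in \op^1$, $\eta \in \cHi$ and $v \in \cV$.

First, we claim that $\iota_\eta[\delta_j,\delta_k] \equiv 0$. Indeed,
\[
	[\nabla_{\gamma_j},\nabla_{\gamma_k}] = R - \tfrac12\{D,T\}, \qquad R = -\tfrac12\{[\nabla_{\gamma_j},D],\gamma_k\}, \quad T = [\nabla_{\gamma_j},\gamma_k].
\]
Here $R \in \op^1$ by~\eqref{orders}, and $T$ commutes with $\cA$ by the Jacobi identity. Taking the commutator with $a$ and applying it to $\eta$, we find
\[
	\iota_\eta[\delta_j,\delta_k] = R\iota_\eta - \iota_{R\eta} - \tfrac12\sum_l \iota_{\{\gamma_l,T\}\eta}\delta_l \equiv 0.
\]
Using~\eqref{iota} twice, together with $\sum_j g(\gamma_j,\gamma_k)\delta_j = \delta_k$, we therefore obtain
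\[
	D^2\iota_\zeta \equiv \sum_{j,k}\iota_{\gamma_j\gamma_k\zeta}\delta_j\delta_k \equiv -\iota_\zeta\sum_{j,k}g(\gamma_j,\gamma_k)\delta_j\delta_k \equiv \iota_\zeta L.
\]

Now let $e = \iota_\zeta\iota_\zeta^* \in \op^0$, the projection onto $\overline{\cA\zeta}$. We have shown that $D^2e - \iota_\zeta L\iota_\zeta^* \in \op^1$. In particular, $(1-e)D^2e$ and its adjoint lie in $\op^1$. So the operator
\[
	\tilde{L} = \iota_\zeta L\iota_\zeta^* + (1-e)D^2(1-e)
\]
differs from $D^2$ by a symmetric element of $\op^1$. By the Kato--Rellich theorem~\cite{RS2}*{Theorem X.12}, it is self-adjoint on $\cH^2$, with core $\cHi$. If $\xi \in \cH^{s+1}$ and $\tilde{L}\xi \in \cH^s$, then $\xi \in \cH^{s+2}$, so by induction $\dom\tilde{L}^n = \cH^{2n}$. Since $\tilde{L}$ commutes with $e$ and $e\cHi = \cA\zeta$, the lemma follows on restricting to $e\cH$.
\end{proof}

\begin{lemma}\label{invariant}
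Let $M \subset \overline{\cA}$ be a norm-closed real subspace invariant under all the $\alpha^v_t$, and let $P_M$ be the orthogonal projection onto its closure in $L^2(\tau)$. Then $P_M\cA \subset \cA \cap M$.
\end{lemma}

\begin{proof}
We first prove a maximum principle modulo $M$. Given $a \in \cA$, choose a functional $\phi$ on $\overline{\cA}$ of norm at most $1$ that vanishes on $M$ and satisfies $\phi(a) = \dist(a,M)$. Since $\dist(\alpha^v_ta,M) = \dist(a,M)$, the function $t \mapsto \phi(\alpha^v_ta)$ has a maximum at $0$. Thus $\phi(\delta_va) = 0$ and $\phi(\delta_v^2a) \leq 0$ for all $v$, and $\phi(La) \geq 0$ by~\eqref{laplacian}. Consequently,
\[
	\dist(a,M) \leq \phi(a + \epsilon La) \leq \dist(a + \epsilon La,M), \qquad \epsilon > 0.
\]

By Lemma~\ref{elliptic}, the resolvent $R_\epsilon = (1+\epsilon L)^{-1}$ preserves $\cA$. The inequality for the zero subspace shows that $R_\epsilon$ is a contraction of $\overline{\cA}$, and the inequality for $M$ then shows that $R_\epsilon M \subset M$. As $R_\epsilon$ is self-adjoint on $L^2(\tau)$, it commutes with $P_M$. Hence $P_M$ preserves $\bigcap_n\dom L^n = \cA$.

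Finally, let $b \in P_M\cA$, and write $b$ as an $L^2$-limit of elements $b_j \in M$. For large $n$, $R_\epsilon^n$ is bounded from $L^2(\tau)$ to $\overline{\cA}$, by Lemmas~\ref{frechet} and~\ref{elliptic}. So $R_\epsilon^nb = \lim_jR_\epsilon^nb_j$ lies in $M$. Since $\norm{R_\epsilon^nb - b} \leq n\epsilon\norm{Lb}$, letting $\epsilon \to 0$ gives $b \in M$.
\end{proof}

\subsection{Traces on quotients}

The last lemma is needed only for the simplicity of the fibres.

\begin{lemma}\label{quotient}
If $(\cA,\cH,D)$ is finitely summable, then every proper closed ideal $J \subset \overline{\cA}$ is annihilated by a tracial state.
\end{lemma}

\begin{proof}
Let $\pi$ be a unital representation of $\overline{\cA}$ that annihilates $J$. Regard its Hilbert space $K$ as real, and fix a unit vector $\omega \in K$. For $0 < \epsilon < 1$, put $S = 1 + \epsilon^2L$, and define
\[
	G : L^2(\tau) \to K, \qquad Gf = \pi(S^{-k}f)^*\omega.
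\]
By Lemmas~\ref{frechet} and~\ref{elliptic} and finite summability, $G$ is Hilbert--Schmidt for a large $k$ independent of $\epsilon$. It is non-zero because $G1 = \omega$. So $\phi_\epsilon(b) = \ip{G,\pi(b)G}_{HS}/\norm{G}_{HS}^2$ is a state that annihilates $J$.

Let $r_a$ denote right multiplication by $a \in \cA$, so that $r_a^* = r_{a^*}$. The Leibniz rule gives $\abs{[L,r_a]f}_n \leq C\abs{f}_{n+1}$, whence for $j \geq 1$,
\[
	\norm{\ad_L^j(r_a)f}_\tau \leq C\abs{f}_{2j-1} \leq C'\abs{f}_{2j}^{1/2}\abs{f}_{2j-2}^{1/2}.
\]
By Lemma~\ref{elliptic}, it follows that, in operator norm on $L^2(\tau)$,
\[
	S^kr_aS^{-k} = r_a + \sum_{j=1}^k\binom{k}{j}\epsilon^{2j}\ad_L^j(r_a)S^{-j} = r_a + O(\epsilon).
\]
Therefore $\pi(a)G = GS^kr_{a^*}S^{-k} = G(r_{a^*} + O(\epsilon))$. Up to errors of size $O(\epsilon)\norm{G}_{HS}^2$, we thus have
\[
	\ip{G,\pi(ba)G}_{HS} \approx \ip{G,\pi(b)Gr_{a^*}}_{HS} = \ip{Gr_a,\pi(b)G}_{HS} \approx \ip{G,\pi(ab)G}_{HS}.
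\]
Any weak-\Star\ limit point of the $\phi_\epsilon$ as $\epsilon \to 0$ is the required tracial state.
\end{proof}

\end{document}
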